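# A short proof that zero sets of power series with restricted coefficients are connected and locally connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakajima proved that the zeros of power series with coefficients in a finite set $G$ form a connected and locally connected set, under a graph condition on $G$ and two auxiliary hypotheses. He deduced the same for the Mandelbrot set of fractal $n$-gons. We derive both properties from one short lemma, without counting zeros or components. Local connectedness needs only the graph condition. We also prove the facts about $n$-gons that the application requires, so the paper relies only on textbook results.

## 1. Introduction

Let $\mathbb D$ be the open unit disc, and let $G\subset\mathbb C$ be finite and nonempty. Put

$$
P=\Big\{1+\sum_{i\ge1}a_iz^i : a_i\in G\Big\},\qquad
X^G=\{z\in\mathbb D : f(z)=0\text{ for some }f\in P\}.
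$$

Call $a,b\in G$ *adjacent* if $(b-a)G\subset G-G$, where $G-G=\{x-y:x,y\in G\}$. This symmetric relation defines the *graph of $G$*.

**Theorem 1.** *Suppose that the graph of $G$ is connected.*

*(a) The set $X^G$ is locally connected.*

*(b) If $1\in G$, then $X^G\cup\{L<|z|<1\}$ is connected for every $L\in(0,1)$.*

*In particular, if $1\in G$ and $X^G$ contains such an annulus, then $X^G$ is connected and locally connected.*

For $n\ge2$ let $\xi=e^{2\pi\sqrt{-1}/n}$. For $0<|\lambda|<1$, the *fractal $n$-gon* $A_n(\lambda)$ is the attractor of the maps $z\mapsto\lambda z+\xi^j$, $0\le j<n$. Let $\mathcal M_n$ be the set of $\lambda$ for which $A_n(\lambda)$ is connected.

**Theorem 2.** *For every $n\ge2$, the set $\mathcal M_n$ is connected and locally connected.*

### Previous results

Barnsley and Harrington [3] introduced $\mathcal M_2$. Bousch [4, 6] proved that $X^G$ is connected and locally connected for $G=\{-1,1\}$ and $G=\{-1,0,1\}$; the second case is $\mathcal M_2$. He also proved that every $\mathcal M_n$ is connected [5]. Odlyzko and Poonen [10] proved path connectedness of the closure of the set of zeros of polynomials with coefficients $0,1$ and constant term $1$. Bandt [1, §11] modified Bousch's proof of local connectedness, and Bandt and Hung [2] described $\mathcal M_n$ as a set $X^G$.

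The general result is due to Nakajima [9]. The last sentence of Theorem 1 is his Main Theorem B, and Theorem 2 is his Main Theorem A. His is the only proof in this generality that I know, and recent work such as [7] still relies on it.

These proofs of local or path connectedness follow the whole configuration of zeros as the series varies. They must then pass from configurations to individual zeros, which can collide. Nakajima, following Bandt, does this in four steps:

1. Bound the number of zeros in a smaller disc uniformly over $P$.
2. Split the zeros locally into continuous set-valued maps.
3. Show that a zero of multiplicity $k$ gives rise to at most $k$ components.
4. Assemble the components using a finite cover of $P$.

He proves connectedness by a separate argument, using inductively constructed chains of series and a uniform version of Rouché's theorem.

### What is new

The contribution is a simpler proof. It rests on one statement, Lemma 3: if some initial coefficients are fixed, then each nonempty, compact, relatively open piece of the resulting zero set contains a zero of *every* series with those coefficients. We apply it twice.

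- Applied to a series with **no** zeros, it gives connectedness.
- Applied to a series that vanishes at just **one** point of a small disc, it gives local connectedness.

The second application is the main simplification. Two disjoint pieces cannot both contain that point, whatever its multiplicity. Steps 1–4, the chains of series and the uniform Rouché lemma all become unnecessary. As a by-product, part (a) needs neither the annulus nor the hypothesis $1\in G$.

Three ingredients are borrowed, and are proved here in full. Identity (2) is Nakajima's [9, Lemma 2.1], extending identities of Bousch and of Odlyzko and Poonen. Descent on the depth of cylinders occurs in Bandt's method, as used in [9, Lemma 2.6]. The zero-free series $1/(1-z)$ is also used for connectedness in [9], following Bousch.

## 2. Proof of Theorem 1

Write $X=X^G$, and identify $P$ with the compact metrizable space $G^{\mathbb N}$. For a word $u\in G^m$ with $m\ge0$, the *cylinder* $[u]$ of *depth* $m$ consists of the series with $a_1\cdots a_m=u$. Cylinders are compact and open, and they form a base of the topology. For a cylinder $C$, let $Z(C)$ be the set of all zeros in $\mathbb D$ of members of $C$. Thus $X=Z(P)$.

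If $f$ and $g$ lie in the same cylinder of depth $m$, then

$$
|f(z)-g(z)|\le \operatorname{diam}(G)\,\frac{|z|^{m+1}}{1-|z|}. \tag{1}
$$

So convergence $f_j\to f$ in $P$ implies locally uniform convergence in $\mathbb D$, and $f\not\equiv0$ since $f(0)=1$. This has two standard consequences.

- **(Z1)** If $f_j(z_j)=0$ and $z_j\to z\in\mathbb D$, then $f(z)=0$.
- **(Z2)** If $f(z)=0$, then each neighbourhood of $z$ contains a zero of $f_j$ for all large $j$ (Hurwitz's theorem).

By (Z1) and the compactness of $C$, each $Z(C)$ is closed in $\mathbb D$.

**Lemma 3.** *Suppose that the graph of $G$ is connected. Let $C$ be a cylinder, and let $K$ be a nonempty, compact, relatively open subset of $Z(C)$. Then every $f\in C$ has a zero in $K$.*

*Proof.* Let $m$ be the depth of $C$, and let $F\ne\emptyset$ be the set of members of $C$ that have a zero in $K$. The set $F$ is closed by (Z1), since $K$ is compact. It is open by (Z2), since $K$ is open in $Z(C)$. So $F$ is a finite union of cylinders, which we may take to have a common depth $k\ge m$. Choose the least such $k$. If $k=m$, then $F=C$ and we are done.

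Suppose that $k>m$. Let $[ua]\subset F$, where $u\in G^{k-1}$ and $a\in G$, and let $b$ be adjacent to $a$. There are series $p=\sum p_iz^i\in[ua]$ and $q=\sum q_iz^i\in[ub]$ with

$$
q(z)=\big(1+(b-a)z^k\big)\,p(z). \tag{2}
$$

Indeed, the prescribed coefficients satisfy (2) in degrees up to $k$. In degree $i>k$, it reads $q_i-p_i=(b-a)p_{i-k}$. Since $(b-a)G\subset G-G$, we can solve this for $p_i,q_i\in G$ successively for $i=k+1,k+2,\dots$

Now $p$ has a zero in $K$, so $q$ does too. Also $q\in[u]\subset C$, because $k>m$. Hence the depth-$k$ cylinder $[ub]$ meets $F$, and is therefore contained in $F$. As the graph of $G$ is connected, it follows that $[uc]\subset F$ for every $c\in G$, that is, $[u]\subset F$. So $F$ is a union of cylinders of depth $k-1$, a contradiction. ∎

**Proof of (a).** We show that components of relatively open subsets of $X$ are open in $X$. Let $V\subset\mathbb D$ be open, and let $Q$ be a component of $X\cap V$. Suppose that points $z_j\in X\setminus Q$ converge to some $w\in Q$. Choose $f_j\in P$ with $f_j(z_j)=0$. After passing to a subsequence, $f_j\to f\in P$, and $f(w)=0$ by (Z1).

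Choose an open disc $D$ about $w$, with $\overline D\subset V$, such that $f$ vanishes at no other point of $\overline D$. Since $\min_{\partial D}|f|>0$, (1) gives a cylinder $C\ni f$ none of whose members vanishes on $\partial D$. Then

$$
Y=Z(C)\cap D=Z(C)\cap\overline D
$$

is compact and relatively open in $Z(C)$, and so is each open-and-closed subset of $Y$. By Lemma 3, every nonempty such subset contains a zero of $f$, which must be $w$. Hence $Y$ is connected.

Since $w\in Y\subset X\cap V$, we get $Y\subset Q$. But for large $j$ we have $f_j\in C$ and $z_j\in D$, so $z_j\in Y\subset Q$, a contradiction. ∎

**Proof of (b).** Suppose that $X\cup\{L<|z|<1\}$ is the union of two disjoint, nonempty, open-and-closed subsets. The annulus is connected, so one of them, $K$, misses it. Then $K$ is a closed subset of the compact set $X\cap\{|z|\le L\}$, and it is open in $X$. By Lemma 3 with $C=P$, the series $1+z+z^2+\dots=1/(1-z)$ has a zero in $K$. This is impossible. ∎

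## 3. Proof of Theorem 2

Let $H=\{1,\xi,\dots,\xi^{n-1}\}$ and $\Omega=(H-H)/(1-\xi)$. We use the following facts, due to Bandt and Hung [2, Remark 3 and Proposition 3]. They are quoted without proof in [9]; we prove them in Section 4.

**Proposition 4.** *We have $\mathcal M_n=X^\Omega$, and this set contains the annulus $\{n^{-1/2}<|\lambda|<1\}$.*

It remains to check the hypotheses on $\Omega$, which we do as in [9]. Clearly $0,1\in\Omega$, and $\xi^j\Omega=\Omega\subset\Omega-\Omega$ for every $j$. Write $\omega_{j,l}=(\xi^j-\xi^l)/(1-\xi)$, with indices modulo $n$. Then $\omega_{j,l}-\omega_{j+1,l}=\xi^j$, so these two elements are adjacent. Increasing $j$ repeatedly joins every $\omega_{j,l}$ to $\omega_{l,l}=0$. Hence the graph of $\Omega$ is connected, and Theorem 2 follows from Theorem 1 and Proposition 4. ∎

## 4. Proof of the Bandt–Hung facts

This section is included only to make Theorem 2 self-contained. Its lemma is a rotational form of the classical chord theorem of Lévy and Hopf [8].

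**Lemma 5.** *If $W\subset\mathbb C$ is open and connected and $W\cap\xi W=\emptyset$, then $W,\xi W,\dots,\xi^{n-1}W$ are pairwise disjoint.*

*Proof.* Note that $0\notin W$. If the conclusion fails, then $W$ contains two points whose ratio lies in $H\setminus\{1\}$. Join them by an injective polygonal path $\gamma:[0,1]\to W$. The pairs $s\le t$ with $\gamma(t)/\gamma(s)\in H\setminus\{1\}$ form a nonempty compact set that misses the diagonal. Choose such a pair with $t-s$ least.

By minimality and the injectivity of $\gamma$, the path $x\mapsto\gamma(x)^n$, $s\le x\le t$, is a simple closed curve. Its winding number $\nu$ about $0$ is therefore $0$ or $\pm1$. The argument of $\gamma$ changes by $2\pi\nu/n$ on $[s,t]$, so $\gamma(t)/\gamma(s)=\xi^\nu$. This ratio is not $1$, so it is $\xi^{\pm1}$. Thus $W$ meets $\xi W$, a contradiction. ∎

*Proof of Proposition 4.* Neither $\mathcal M_n$ nor $X^\Omega$ contains $0$, so fix $\lambda$ with $0<|\lambda|<1$. The attractor is

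$$
A=A_n(\lambda)=\Big\{\sum_{i\ge0}h_i\lambda^i : h_i\in H\Big\}.
$$

The sets $1+\lambda A$ and $\xi+\lambda A$ meet exactly when $1-\xi+\sum_{i\ge1}(h_i-h_i')\lambda^i=0$ for some $h_i,h_i'\in H$. Dividing by $1-\xi$ gives

$$
(1+\lambda A)\cap(\xi+\lambda A)\ne\emptyset\iff\lambda\in X^\Omega. \tag{3}
$$

Fix $R>1/(1-|\lambda|)$, and define $B_0=\{|z|<R\}$ and $B_{k+1}=H+\lambda B_k$. By induction, the $B_k$ are bounded open sets with $A\subset B_{k+1}\subset B_k$ and $\xi B_k=B_k$. Every point of $B_k$ is within $2R|\lambda|^k$ of $A$, so $A=\bigcap_k\overline{B_k}$. Put $W_k=1+\lambda B_k$. Then $\xi^jW_k=\xi^j+\lambda B_k$, and

$$
B_{k+1}=W_k\cup\xi W_k\cup\dots\cup\xi^{n-1}W_k.
$$

If the first two sets in this union meet, then by rotation so do any two consecutive ones. Therefore

$$
B_k\text{ connected and }W_k\cap\xi W_k\ne\emptyset\ \Longrightarrow\ B_{k+1}\text{ connected}. \tag{4}
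$$

Suppose that $\lambda\in X^\Omega$. By (3), $W_k$ meets $\xi W_k$ for every $k$, so every $B_k$ is connected by (4). Then $A$ is a decreasing intersection of compact connected sets, and is connected.

Suppose instead that $\lambda\notin X^\Omega$. The two compact sets in (3) are then disjoint, so $W_k\cap\xi W_k=\emptyset$ for some $k$. Take the least such $k$. By (4), $B_k$ is connected, and hence so is $W_k$. By Lemma 5, the $n$ open sets $\xi^jW_k$ are pairwise disjoint. They cover $A$ and each meets $A$, so $A$ is disconnected. This proves $\mathcal M_n=X^\Omega$.

Finally, in the second case these $n$ disjoint sets lie in $B_k$, and each has area $|\lambda|^2\operatorname{area}(B_k)$. So $\lambda\notin X^\Omega$ implies $n|\lambda|^2\le1$, which gives the annulus. ∎
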